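# Site Recurrence for continuous-time open quantum walks on lattices and groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known recurrence criteria for homogeneous open quantum walks concern nearest-neighbor walks on $\mathbb Z$ and $\mathbb Z^2$. We give a necessary and sufficient criterion on every lattice $\mathbb Z^d$, for every finite-dimensional coin with finitely many jumps, every initial density and every target site. It follows from a sharper statement: each transition probability of a continuous-time walk either decays exponentially or is asymptotic to $ct^{-k/2}$, with explicit $k$ and $c>0$. Besides the drift, the criterion involves a rank and an accessibility condition. The latter is needed already on the line, where it corrects an earlier criterion. We then characterize recurrence on every finitely generated group, showing that it always comes from an embedded driftless walk on $\mathbb Z^k$ with $k\le2$. The recurrence criteria also hold in discrete time.

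*Keywords:* Continuous-time open quantum walks. Lindblad generator. Site recurrence. Local limit theorem. Random walks on groups.

## 1. Introduction

Open quantum walks (OQWs) were introduced by Attal et al. [2], and their continuous-time version (CTOQWs) by Pellegrini [18]. The walker carries an internal quantum state, which determines the jump rates and is changed by the jumps. A site is recurrent for an initial density if the mean time spent there is infinite. For irreducible walks with finite-dimensional internal spaces, this property does not depend on the density [3, 4]. For reducible walks it may.

Carvalho, Guidi and Lardizabal [10] gave a criterion for a class of OQWs on the line and noted that the higher-dimensional problem was unsolved. Jacq and Lardizabal [13] treated irreducible walks and two-dimensional coins on $\mathbb Z$. Loebens [15] considered nearest-neighbor CTOQWs on $\mathbb Z$ whose auxiliary Lindblad operator has a unique stationary state, a hypothesis called (H1). The main theorem there states that such a walk is recurrent if its drift vanishes and transient otherwise. The closest later work is [16], which gives criteria for nearest-neighbor walks on $\mathbb Z$ and $\mathbb Z^2$. It covers reducible non-lazy coins in discrete time, assumes a single minimal enclosure in continuous time, and leaves the general lazy reducible case open.

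In this work we remove these restrictions on the graph, the steps and the coin.

* On $\mathbb Z^d$, we find the long-time behavior of every transition probability, and hence a complete recurrence criterion (Theorem 3.4). The criterion can be checked by finitely many operations of linear algebra. It includes the lazy reducible case.
* On an arbitrary finitely generated group, we characterize recurrence by a reduction to lattices of rank at most two (Theorem 4.6). This extends Varopoulos' theorem on recurrent groups to open quantum walks.

The zero-drift half of [15, Theorem 3.5] needs an additional hypothesis. Its proof assumes that a transient density stays transient after a jump, a step also used in [16, Section 3.2]. Example 5.1 shows that this can fail, and Corollary 3.6 gives the corrected statement.

Several of our tools are known. The Fourier method is classical for walks driven by a Markov chain [14, 19]. Deformed auxiliary maps were used for central limit theorems and large deviations in [7, 9], and were combined with minimal enclosures and absorption operators in [8]. Unitary symmetries and covariance formulas like those of Lemma 3.1 occur in quantum system identification [12]. First-passage maps come from [3], and regeneration by splitting from [1, 17]. The main additional ingredients here are the positivity of the leading coefficient (Lemma 3.3) and the symmetry of recurrent classes (Lemma 4.3).

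Section 2 sets up the model. Sections 3 and 4 treat lattices and groups, respectively, and Section 5 gives examples. The preliminary results are proved in the Appendices.

## 2. Continuous-Time Open Quantum Walks

### 2.1. Walks induced by a coin

Let $\Gamma$ be a finitely generated group with identity $e$, written additively when $\Gamma=\mathbb Z^d$, and let $\mathfrak h=\mathbb C^N$. A **coin** consists of a Hermitian operator $H$ and finitely many pairs $(D_r,s_r)$, with $D_r\in\operatorname{End}(\mathfrak h)$ and $s_r\in\Gamma$. The steps $s_r$ may repeat and may equal $e$. Put $G=-iH-\frac12\sum_rD_r^*D_r$. The CTOQW induced by the coin is the evolution

$$\frac{d}{dt}\rho_t(x)=G\rho_t(x)+\rho_t(x)G^*+\sum_rD_r\,\rho_t(xs_r^{-1})\,D_r^*,\qquad x\in\Gamma. \tag{1}$$

The coin $(C,A)_H$ of [15] corresponds to $\Gamma=\mathbb Z$ and the pairs $(A,1)$, $(C,-1)$.

If the walk starts at $y$ with density $\rho$, then $\rho_t(yg)=\Lambda_{t,g}(\rho)$, where

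$$\Lambda_{t,g}(\rho)=\sum_{\ell\ge0}\ \sum_{s_{r_1}\cdots s_{r_\ell}=g}\ \int_{t_0+\dots+t_\ell=t}K\rho K^*\,dt_1\cdots dt_\ell,\qquad K=e^{t_\ell G}D_{r_\ell}\cdots e^{t_1G}D_{r_1}e^{t_0G}, \tag{2}$$

and all $t_j\ge0$. The terms with $\ell$ jumps have total norm $O((Ct)^\ell/\ell!)$. Summing over $g$ gives the trace-preserving semigroup $e^{t\mathbb L}$ generated by the **auxiliary Lindblad operator**

$$\mathbb L(\rho)=G\rho+\rho G^*+\sum_rD_r\rho D_r^*.$$

### 2.2. Recurrence and transience

The transition probabilities are $p_{xy;\rho}(t)=\operatorname{Tr}\Lambda_{t,y^{-1}x}(\rho)$. The total time $n_x$ spent at $x$ has mean

$$\mathbb E_{y,\rho}(n_x)=\int_0^\infty p_{xy;\rho}(t)\,dt .$$

The walk is **$\rho$-recurrent** if $\mathbb E_{e,\rho}(n_e)=\infty$, and **$\rho$-transient** otherwise. It is **recurrent** (or **transient**) if it is so for every $\rho$.

**Remark 2.1.** Consider a discrete-time OQW with Kraus operators $D_r$ and steps $s_r$, so that $\sum_rD_r^*D_r=I$. With $H=0$, equation (1) describes this OQW run at the times of a Poisson process of rate one. Then $\mathbb E_{y,\rho}(n_x)$ is its mean number of visits to $x$. All recurrence criteria below therefore apply to discrete-time walks, lazy or not.

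### 2.3. Words and enclosures

A **word** is a product $M_\ell\cdots M_1$ of letters $M_j\in\{G\}\cup\{D_r\}_r$, the empty word being $I$. Its **displacement** is $s(M_1)\cdots s(M_\ell)$, where $s(G)=e$ and $s(D_r)=s_r$. Let $\mathfrak B_g$ be the linear span of the words of displacement $g$. Then $\mathfrak B_h\mathfrak B_g\subset\mathfrak B_{gh}$, and $\mathfrak B_e$ is a unital algebra. For a subspace $S$, we write $\mathfrak B_gS$ for the span of the vectors $Kv$ with $K\in\mathfrak B_g$ and $v\in S$.

**Lemma 2.2.** *The map $R_g=\int_0^\infty e^{-t}\Lambda_{t,g}\,dt$ has a Kraus representation whose operators form a basis of $\mathfrak B_g$. In particular, $\operatorname{supp}R_g(\rho)=\mathfrak B_g\operatorname{supp}\rho$.*

An **enclosure** is a subspace invariant under $G$ and all $D_r$. The coin is **irreducible** if its only enclosures are $0$ and $\mathfrak h$. Restricting $G$ and the $D_r$ to a minimal nonzero enclosure gives an irreducible coin. The support of a stationary state $\sigma$ of $\mathbb L$ is an enclosure, because $\sigma=\sum_gR_g(\sigma)$.

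Fix any maximal family $V_1,\dots,V_q$ of mutually orthogonal minimal enclosures. Let $P_\alpha$ be the orthogonal projection onto $V_\alpha$, and put $P_T=I-\sum_\alpha P_\alpha$. The following fact is standard [5].

**Lemma 2.3.** *There are $C,c>0$ such that $\operatorname{Tr}(P_Te^{t\mathbb L}(\rho))\le Ce^{-ct}$ for every density $\rho$.*

On a lattice, the spaces $\mathfrak B_x$ can be computed in finitely many steps.

**Proposition 2.4.** *Let $\Gamma=\mathbb Z^d$. There is an integer $\ell_0$, computable from $N$, the steps and $x$, such that $\mathfrak B_x$ is spanned by the words of displacement $x$ and length at most $\ell_0$.*

## 3. Recurrence criteria for CTOQWs on $\mathbb Z^d$

Let $\Phi_{t,x}$ be the dual of $\Lambda_{t,x}$, so that $p_{x0;\rho}(t)=\operatorname{Tr}(\rho\,\Phi_{t,x}(I))$. By (2), for $\theta\in\mathbb C^d$,

$$\sum_xe^{i\theta\cdot x}\Phi_{t,x}=e^{tL_\theta},\qquad L_\theta(X)=G^*X+XG+\sum_re^{i\theta\cdot s_r}D_r^*XD_r. \tag{3}$$

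We write $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$.

### 3.1. Irreducible coins

Suppose that the coin is irreducible. Let $\sigma$ be a stationary state, which is then faithful. Define the **drift** $m$ and the **rank** $k$ by

$$m=\sum_r\operatorname{Tr}(D_r\sigma D_r^*)\,s_r,\qquad k=d-\dim\mathcal N,$$

where

$$\mathcal N=\{u\in\mathbb R^d:\text{ some }J=J^*\text{ satisfies }[J,G]=0\text{ and }[J,D_r]=-(u\cdot s_r)D_r\text{ for all }r\}.$$

Let $\Delta$ be the set of $\kappa\in\mathbb T^d$ for which some unitary $U_\kappa$ satisfies

$$U_\kappa GU_\kappa^*=G,\qquad U_\kappa D_rU_\kappa^*=e^{-i\kappa\cdot s_r}D_r\quad\text{for all }r. \tag{4}$$

It is a subgroup, and it is closed because the unitary group is compact. Direct substitution gives

$$L_{\kappa+\eta}(U_\kappa X)=U_\kappa L_\eta(X),\qquad\kappa\in\Delta. \tag{5}$$

**Lemma 3.1.** *For an irreducible coin, $\sigma$ is unique, each $U_\kappa$ is unique up to a phase, and the following hold.*

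1. *For $\theta\in\mathbb T^d\setminus\Delta$, all eigenvalues of $L_\theta$ have negative real part.*
2. *For $\kappa\in\Delta$, zero is an algebraically simple eigenvalue of $L_\kappa$, with spectral projection $X\mapsto\operatorname{Tr}(\sigma U_\kappa^*X)U_\kappa$. The other eigenvalues have negative real part.*
3. *For small $\eta\in\mathbb C^d$, the eigenvalue of $L_\eta$ near zero is*
$$\lambda(\eta)=i\,m\cdot\eta-\tfrac12\,\eta\cdot\Sigma\eta+O(|\eta|^3),$$
*where $\Sigma$ is real and positive semidefinite, and $\ker\Sigma=\operatorname{Lie}\Delta=\mathcal N$. In particular, $k=\operatorname{rank}\Sigma$.*

*Proof.* Let $\theta$ be real and put $E_r=e^{i\theta\cdot s_r}XD_r-D_rX$. Expanding and using $G+G^*=-\sum_rD_r^*D_r$, we get

$$L_0(X^*X)-L_\theta(X)^*X-X^*L_\theta(X)=\sum_rE_r^*E_r. \tag{6}$$

Write $\|X\|_\sigma^2=\operatorname{Tr}(\sigma X^*X)$. If $L_\theta X=\lambda X$ with $X\neq0$, then (6) gives

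$$-2\operatorname{Re}\lambda\,\|X\|_\sigma^2=\sum_r\|E_r\|_\sigma^2. \tag{7}$$

Hence $\operatorname{Re}\lambda\le0$.

Suppose that $\operatorname{Re}\lambda=0$. Then all $E_r$ vanish, and the eigenvalue equation becomes $XG-GX=\lambda X$. So $\ker X$ is an enclosure, and $X$ is invertible. Taking traces in $XGX^{-1}=G+\lambda I$ gives $\lambda=0$.

In particular, every nonzero element of $\ker L_0$ is invertible. Since $I\in\ker L_0$, subtracting an eigenvalue shows that $\ker L_0=\mathbb CI$. There is no Jordan block at zero, because $e^{tL_0}$ is bounded. This proves item 2 for $\kappa=0$ and the uniqueness of $\sigma$. By (5), item 2 holds for all $\kappa\in\Delta$, and $U_\kappa$ is unique up to a phase.

For general $\theta$ with $\operatorname{Re}\lambda=0$, equation (6) gives $L_0(X^*X)=0$. So $X$ is a multiple of a unitary satisfying (4), and $\theta\in\Delta$. This proves item 1.

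For item 3, the simple eigenvalue $\lambda(\eta)$ is analytic. Its quadratic part is real, since $\lambda(-\eta)=\overline{\lambda(\eta)}$ for real $\eta$. Fix $u\in\mathbb R^d$ and write the eigenvector at $\eta=\varepsilon u$ as $I+i\varepsilon J_u+O(\varepsilon^2)$, with $\operatorname{Tr}(\sigma J_u)=0$. The first-order terms give $\lambda(\varepsilon u)=i\varepsilon\,m\cdot u+O(\varepsilon^2)$ and

$$L_0(J_u)+\sum_r(u\cdot s_r)D_r^*D_r=(m\cdot u)I. \tag{8}$$

The normalized solution of (8) is unique, hence Hermitian. The terms of order $\varepsilon^2$ in (7) give

$$u\cdot\Sigma u=\sum_r\big\|(u\cdot s_r)D_r+[J_u,D_r]\big\|_\sigma^2. \tag{9}$$

If $u\in\mathcal N$, the unitaries $e^{i\varepsilon J}$ show that $u\in\operatorname{Lie}\Delta$. If $u\in\operatorname{Lie}\Delta$, then $\lambda(\varepsilon u)=0$ for small real $\varepsilon$, so $u\in\ker\Sigma$. Finally, if $u\in\ker\Sigma$, then (9) gives $[J_u,D_r]=-(u\cdot s_r)D_r$, and (8) reduces to $[J_u,G]=(m\cdot u)I$. A commutator has trace zero, so both sides vanish and $u\in\mathcal N$. $\square$

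### 3.2. Arbitrary coins

Now let the coin be arbitrary. Its restriction to $V_\alpha$ has data $\sigma_\alpha,m_\alpha,k_\alpha,\Sigma_\alpha,\Delta_\alpha$. In the next two lemmas we fix $\alpha$ and drop it from the notation. Operators on $V$ are extended by zero, and $L_\theta$ refers to the full coin.

Let $d\kappa$ be the Haar probability measure on $\Delta$. Let $\operatorname{vol}\Delta$ be the $(d-k)$-dimensional volume of $\Delta$, which is its cardinality if $k=d$. Let $\det'\Sigma$ be the product of the nonzero eigenvalues of $\Sigma$.

**Lemma 3.2.** *Fix $x\in\mathbb Z^d$. If $m\ne0$, then $\Phi_{t,x}(P)$ decays exponentially in $t$. If $m=0$, the limits $\widetilde U_\kappa=\lim_{t\to\infty}e^{tL_\kappa}(U_\kappa)$ exist for $\kappa\in\Delta$, and*

$$\lim_{t\to\infty}t^{k/2}\Phi_{t,x}(P)=F(x):=a\int_\Delta e^{-i\kappa\cdot x}\operatorname{Tr}(\sigma U_\kappa^*)\,\widetilde U_\kappa\,d\kappa,\qquad a=\frac{\operatorname{vol}\Delta}{(2\pi)^{d-k/2}\sqrt{\det'\Sigma}}. \tag{10}$$

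*Proof.* Put $Q=P+P_T$ and $\mathcal M=\{X:X=QXQ\}$. Since $\ker Q$ is an enclosure, every $L_\theta$ preserves $\mathcal M$. Since $V$ is an enclosure, the compression $X\mapsto PXP$ intertwines $L_\theta|_{\mathcal M}$ with the corresponding operator of the restricted coin. Let $\mathcal M_0\subset\mathcal M$ be the kernel of this compression.

For real $\theta$, formula (2) expresses $e^{tL_\theta}(X)$ as an integral of terms $K^*XK$ multiplied by phases, and the integral of $K^*K$ is $I$. By the Cauchy–Schwarz inequality,

$$\|e^{tL_\theta}(X)\|\le\|X\|,\qquad\|e^{tL_\theta}(P_TX)\|,\ \|e^{tL_\theta}(XP_T)\|\le\|e^{tL_0}(P_T)\|^{1/2}\,\|X\|. \tag{11}$$

Every $X\in\mathcal M_0$ equals $P_TX+PXP_T$. By Lemma 2.3, $e^{tL_\theta}$ therefore decays exponentially on $\mathcal M_0$, uniformly in real $\theta$.

Combine this with Lemma 3.1 on the quotient $\mathcal M/\mathcal M_0$. All eigenvalues of $L_\theta|_{\mathcal M}$ have negative real part, except for a simple eigenvalue zero when $\theta=\kappa\in\Delta$. Thus $\widetilde U_\kappa$ exists, $P\widetilde U_\kappa P=U_\kappa$, and the spectral projection at zero is

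$$\Pi_\kappa(X)=\operatorname{Tr}(\sigma U_\kappa^*X)\,\widetilde U_\kappa .$$

By (5), perturbation theory and the compactness of $\Delta$, there are $\delta,c>0$ such that

$$e^{tL_{\kappa+\eta}}(P)=e^{t\lambda(\eta)}\,\Pi_{\kappa+\eta}(P)+O(e^{-ct}) \tag{12}$$

uniformly for $\kappa\in\Delta$ and complex $|\eta|<\delta$. The perturbed projection $\Pi_{\kappa+\eta}$ is bounded and continuous in $(\kappa,\eta)$.

Suppose that $m\neq0$. For small $\varepsilon>0$ we have $\operatorname{Re}\lambda(i\varepsilon m)=-\varepsilon|m|^2+O(\varepsilon^2)<0$. By (3) and positivity,

$$0\le e^{-\varepsilon m\cdot x}\,\Phi_{t,x}(P)\le e^{tL_{i\varepsilon m}}(P),$$

and the right side decays exponentially by (12).

Suppose that $m=0$. After decreasing $\delta$, the map $(\kappa,\eta)\mapsto\kappa+\eta$ identifies $\Delta\times\{\eta\in\mathcal N^\perp:|\eta|<\delta\}$ with an open neighborhood of $\Delta$ in $\mathbb T^d$. On the compact complement, $e^{tL_\theta}(P)$ decays exponentially and uniformly. Fourier inversion of (3) gives, for some $c'>0$,

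$$\Phi_{t,x}(P)=\frac{\operatorname{vol}\Delta}{(2\pi)^d}\int_\Delta\int_{\eta\in\mathcal N^\perp,\,|\eta|<\delta}e^{-i(\kappa+\eta)\cdot x}\,e^{t\lambda(\eta)}\,\Pi_{\kappa+\eta}(P)\,d\eta\,d\kappa+O(e^{-c't}).$$

If $k=0$, the inner integral is evaluation at $\eta=0$, and (10) follows. Otherwise $\Sigma$ is positive definite on the $k$-dimensional space $\mathcal N^\perp$, so $\operatorname{Re}\lambda(\eta)\le-c''|\eta|^2$ on the domain of integration for small $\delta$. Substituting $\eta=\xi/\sqrt t$ and using dominated convergence gives (10). $\square$

If the coefficient in (10) vanished, a lower-order term could still decide recurrence. The next lemma rules this out.

**Lemma 3.3.** *Let $m=0$, and let $\rho$ be a density on $\mathfrak h$. If $P\mathfrak B_x\rho\neq0$, then $\operatorname{Tr}(\rho F(x))>0$. Otherwise $\operatorname{Tr}(\rho\,\Phi_{t,x}(P))=0$ for all $t$.*

*Proof.* The second assertion follows from (2), since each $K$ there lies in $\mathfrak B_x$.

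For the first, we show that $F(0)\ge cP$ for some $c>0$. By (11), $\widetilde U_\kappa$ is a contraction. Its compression to $V$ is unitary, so it commutes with $P$. Hence $F(y)$ commutes with $P$ for every $y$. It is also positive, being a limit of positive operators. Therefore

$$F(y)\ge PF(y)P. \tag{13}$$

Fix an orthonormal basis $(v_j)$ of $V$, and let bars denote complex conjugation in this basis. The map $\kappa\mapsto U_\kappa\otimes\overline{U_\kappa}$ does not depend on the phases, and it is a continuous unitary representation of $\Delta$. Its Haar average $\mathcal P$ is the orthogonal projection onto the fixed vectors. One fixed unit vector is $\Omega=(\dim V)^{-1/2}\sum_jv_j\otimes v_j$. So for every density $\tau$ on $V$,

$$\operatorname{Tr}(\tau F(0))=a\operatorname{Tr}\big((\tau\otimes\bar\sigma)\mathcal P\big)\ge a\,\langle\Omega,(\tau\otimes\bar\sigma)\Omega\rangle=\frac{a\operatorname{Tr}(\tau\sigma)}{\dim V}.$$

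Since $\sigma$ is faithful on $V$, (13) gives $F(0)\ge cP$.

Next, $e^{tL_\kappa}(\widetilde U_\kappa)=\widetilde U_\kappa$, so (3) and (10) imply

$$F(x)=\sum_y\Phi_{t,y}\big(F(x-y)\big). \tag{14}$$

Keeping only the term $y=x$ gives $F(x)\ge c\,\Phi_{t,x}(P)$. Integrating against $e^{-t}dt$, we obtain $\operatorname{Tr}(\rho F(x))\ge c\operatorname{Tr}(PR_x(\rho))$. By Lemma 2.2, this is positive when $P\mathfrak B_x\rho\ne0$. $\square$

We can now state our first main result. Write $F_\alpha$ for the function (10) attached to $V_\alpha$.

**Theorem 3.4 (Recurrence criterion on $\mathbb Z^d$).** *Consider any coin on $\mathbb Z^d$, any density $\rho$ and any site $x$. Let*

$$\mathcal A=\{\alpha:\ m_\alpha=0\ \text{ and }\ P_\alpha\mathfrak B_x\rho\ne0\}.$$

1. *If $\mathcal A$ is empty, then $p_{x0;\rho}(t)=O(e^{-ct})$ for some $c>0$.*
2. *Otherwise, with $k=\min_{\alpha\in\mathcal A}k_\alpha$,*
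$$\lim_{t\to\infty}t^{k/2}\,p_{x0;\rho}(t)=\sum_{\alpha\in\mathcal A,\ k_\alpha=k}\operatorname{Tr}(\rho F_\alpha(x))>0.$$

*Consequently,*

$$\mathbb E_{0,\rho}(n_x)=\infty\iff\text{some }\alpha\text{ satisfies }\ m_\alpha=0,\quad k_\alpha\le2,\quad P_\alpha\mathfrak B_x\rho\neq0.$$

*Proof.* We have

$$p_{x0;\rho}(t)=\operatorname{Tr}(\rho\,\Phi_{t,x}(P_T))+\sum_\alpha\operatorname{Tr}(\rho\,\Phi_{t,x}(P_\alpha)).$$

The first term decays exponentially by Lemma 2.3, and so do the terms with $m_\alpha\ne0$ by Lemma 3.2. The remaining terms with $\alpha\notin\mathcal A$ vanish by Lemma 3.3. By Lemmas 3.2 and 3.3, a term with $\alpha\in\mathcal A$ is asymptotic to $\operatorname{Tr}(\rho F_\alpha(x))\,t^{-k_\alpha/2}$, with a positive coefficient. Finally, $\int_1^\infty t^{-k/2}dt$ diverges exactly when $k\le2$. $\square$

Once the $V_\alpha$ are known, $m_\alpha$ and $k_\alpha$ are found by solving linear systems. The accessibility condition $P_\alpha\mathfrak B_x\rho\neq0$ is a finite check by Proposition 2.4.

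**Corollary 3.5.** *Let $P_{\rm rec}$ be the sum of the $P_\alpha$ with $m_\alpha=0$ and $k_\alpha\le2$. The walk is $\rho$-transient exactly when $\rho$ is supported in the subspace $\{v:P_{\rm rec}\mathfrak B_0v=0\}$. In particular, it is transient if and only if $P_{\rm rec}=0$. If $\mathbb L$ has a faithful stationary state, the walk is $\rho$-recurrent if and only if $\operatorname{Tr}(\rho P_{\rm rec})>0$.*

*Proof.* The first two claims follow from Theorem 3.4 and $I\in\mathfrak B_0$. A faithful stationary state forces $P_T=0$ by Lemma 2.3, and then every $P_\alpha$ commutes with all words. $\square$

By Lemmas 2.3 and 3.1, hypothesis (H1) is equivalent to $q=1$. In the setting of [15], the criterion simplifies as follows.

**Corollary 3.6 (The line).** *Let $d=1$ and $s_r\in\{-1,0,1\}$. Suppose that $m_\alpha=0$ and $k_\alpha=1$, and let $\widetilde P_\alpha=\lim_{t\to\infty}e^{tL_0}(P_\alpha)$. Then, for every $x$, we have $P_\alpha\mathfrak B_x\rho\ne0$ if and only if $\operatorname{Tr}(\rho\widetilde P_\alpha)>0$.*

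*In particular, under (H1) there are three cases.*

1. *If $m_1\neq0$, the walk is transient and $p_{00;\rho}(t)$ decays exponentially.*
2. *If $m_1=0$ and $k_1=1$, the walk is recurrent and $p_{00;\rho}(t)\sim c(\rho)\,t^{-1/2}$ with $c(\rho)>0$.*
3. *If $m_1=0$ and $k_1=0$, the walk is $\rho$-recurrent if and only if $P_1\mathfrak B_0\rho\ne0$, and then $p_{00;\rho}(t)$ has a positive limit.*

*Proof.* Drop the index $\alpha$. The group $\Delta$ is cyclic of some finite order $p$. Normalize $U=U_{2\pi/p}$ so that $U^p=I$ on $V$, and let $Q_j$ be its spectral projection for $e^{2\pi ij/p}$, with $j$ taken modulo $p$. By (4), $G$ preserves the range of $Q_j$, and $D_r$ maps it into the range of $Q_{j-s_r}$.

No $Q_j$ vanishes. Otherwise we could multiply $U$ by a root of unity to get $Q_0=0$. Since $|s_r|\le1$, the operator $J=\sum_{j=1}^{p-1}jQ_j$ would then show that $1\in\mathcal N$, contradicting $k=1$.

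By (10) and (13), there is $c>0$ such that, for all $y$,

$$F(y)\ge a\sum_j\operatorname{Tr}(\sigma Q_j)\,Q_{j+y}\ge cP .$$

Now (14) gives $F(x)\ge c\,e^{tL_0}(P)$, and hence $F(x)\ge c\widetilde P$. Conversely, $\widetilde P=\widetilde U_0\ge P$, so $\Phi_{t,x}(P)\le e^{tL_0}(\widetilde P)=\widetilde P$. Lemma 3.3 yields the stated equivalence.

Under (H1) we have $\widetilde P_1=I$ by Lemma 2.3, and the three cases follow from Theorem 3.4. $\square$

## 4. The case of finitely generated groups

We return to an arbitrary $\Gamma$ and observe the position at the times of an independent Poisson process of rate one. This gives the **sampled walk**, the discrete-time OQW $\mathcal R$ that moves from $(y,\tau)$ to $(yg,R_g(\tau)/\operatorname{Tr}R_g(\tau))$ with probability $\operatorname{Tr}R_g(\tau)$. Its mean number of visits to $x$ at positive times is $\mathbb E_{y,\tau}(n_x)$.

Let $\Theta_{y,x}$ be the sum of the compositions of the maps $R_g$ along all paths of positive length from $y$ to $x$ that avoid $x$ at intermediate times. Then $\operatorname{Tr}\Theta_{y,x}(\tau)\le1$ is the probability of visiting $x$ at a positive time. The Kraus operators of $\Theta_{y,x}$ lie in $\mathfrak B_{y^{-1}x}$. They span this space, because the sum contains $R_{y^{-1}x}$. The map $\Theta=\Theta_{x,x}$ does not depend on $x$, and

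$$\mathbb E_{y,\tau}(n_x)=\sum_{j\ge0}\operatorname{Tr}\Theta^j\Theta_{y,x}(\tau). \tag{15}$$

The $j$-th term is the probability of at least $j+1$ visits.

**Definition 4.1.** A **class** is a family $W=(W_y)_{y\in\Gamma}$ of subspaces of $\mathfrak h$, not all zero, such that $\mathfrak B_gv=W_{yg}$ for all $y,g$ and all nonzero $v\in W_y$. Its **support** is $Y=\{y:W_y\ne0\}$. The class is **recurrent** if $\Theta_{y,z}$ preserves the trace on $\operatorname{End}(W_y)$ for all $y,z\in Y$.

By Lemma 2.2 and compactness, for any class and any $y,z\in Y$ there is $c_{y,z}>0$ with

$$R_{y^{-1}z}(\tau)\ge c_{y,z}\,I_{W_z}\quad\text{for all densities }\tau\text{ on }W_y. \tag{16}$$

**Proposition 4.2.** *The following are equivalent:*

* *(a) $\mathbb E_{e,\rho}(n_x)=\infty$;*
* *(b) some recurrent class satisfies $0\neq W_x\subset\mathfrak B_x\operatorname{supp}\rho$;*
* *(c) $\mathbb P_{e,\rho}(n_x=\infty)>0$.*

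*Proof.* Clearly (c) implies (a). Under (b), we have $\Theta_{e,x}(\rho)\ge R_x(\rho)\ge\varepsilon\tau$ for some $\varepsilon>0$ and some density $\tau$ on $W_x$. So every term of (15) is at least $\varepsilon$. The sampled walk then visits $x$ infinitely often with probability at least $\varepsilon$, which gives (c).

Assume (a). The space $S_0=\mathfrak B_x\operatorname{supp}\rho$ is $\mathfrak B_e$-invariant and supports $\Theta_{e,x}(\rho)$. By (15), $\Theta$ has spectral radius one on $\operatorname{End}(S_0)$. The spectral radius of a positive map on matrices is an eigenvalue with a positive semidefinite eigenvector [11]. So $\Theta$ fixes a density $\tau$ on $S_0$, and we choose one whose support $S$ is minimal.

Then $S$ is $\mathfrak B_e$-invariant, and $\Theta$ preserves the trace on $\operatorname{End}(S)$. Every nonzero $\mathfrak B_e$-invariant subspace of $S$ therefore carries a fixed density. By minimality, $S$ is a simple $\mathfrak B_e$-module.

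Put $W_{xg}=\mathfrak B_gS$. Decomposing according to the first step gives

$$\sum_g\operatorname{Tr}R_g(\tau)=1=\operatorname{Tr}\Theta(\tau)=\operatorname{Tr}R_e(\tau)+\sum_{g\ne e}\operatorname{Tr}\Theta_{xg,x}(R_g(\tau)).$$

So $\Theta_{xg,x}$ preserves the trace of $R_g(\tau)$, whose support is $W_{xg}$. As it does not increase traces, it preserves the trace on all of $\operatorname{End}(W_{xg})$.

For nonzero $v\in W_y$, the submodule $\mathfrak B_{y^{-1}x}v$ of $S$ is thus nonzero, and it equals $S$. Hence $W_{yg}=\mathfrak B_{x^{-1}yg}S\subset\mathfrak B_gv\subset W_{yg}$, and $W$ is a class.

From any state in $W$, the sampled walk visits $x$ infinitely often almost surely. By (16), after each visit it moves to a given $z\in Y$ with conditional probability at least $c_{x,z}$. So it reaches $z$ almost surely, and $W$ is recurrent. $\square$

A **symmetry** of a class over $\gamma\in\Gamma$ is a family of unitaries $u_y:W_y\to W_{\gamma y}$, $y\in\Gamma$, such that $u_{yg}K=Ku_y$ on $W_y$ for all $K\in\mathfrak B_g$. The elements $\gamma$ that admit a symmetry form a subgroup $\Gamma_W$. A symmetry over $e$ is a scalar, since any of its eigenvectors generates $W$. So the symmetry over a given $\gamma$ is unique up to one overall phase.

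**Lemma 4.3.** *If $W$ is a recurrent class, then $\Gamma_W$ has at most $N$ orbits on $Y$.*

*Proof.* Each $W_y$ with $y\in Y$ is a simple $\mathfrak B_e$-submodule of $\mathfrak h$. By the Jordan–Hölder theorem, there are at most $N$ isomorphism types. It suffices to show that a module isomorphism $\varphi:W_y\to W_z$ yields a symmetry over $zy^{-1}$.

Define $\varphi_g:W_{yg}\to W_{zg}$ by

$$\varphi_g\Big(\sum_iK_iv_i\Big)=\sum_iK_i\varphi v_i,\qquad K_i\in\mathfrak B_g,\ v_i\in W_y.$$

If $\sum_iK_iv_i=0$, then $\mathfrak B_{g^{-1}}$ annihilates the right side, because $\varphi$ commutes with $\mathfrak B_e$. The right side is then zero by Definition 4.1, so $\varphi_g$ is well defined. The same construction with $\varphi^{-1}$ gives its inverse, and $\varphi_{gh}K=K\varphi_g$ for $K\in\mathfrak B_h$.

It remains to make these maps unitary. Let $yg,yh\in Y$, and let $K_j$ be the Kraus operators of $\Theta_{yg,yh}=\Theta_{zg,zh}$. This map preserves the trace on both $\operatorname{End}(W_{yg})$ and $\operatorname{End}(W_{zg})$. So for $v\in W_{yg}$,

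$$\sum_j\|K_jv\|^2=\|v\|^2,\qquad\sum_j\|\varphi_hK_jv\|^2=\|\varphi_gv\|^2. \tag{17}$$

Hence $\|\varphi_g\|\le\|\varphi_h\|$. All these norms therefore agree, and we rescale $\varphi$ to make them one. By (17) with $h=g$, the nonzero subspace $\{v:\|\varphi_gv\|=\|v\|\}$ is invariant under all $K_j$, hence under $\mathfrak B_e$. It equals $W_{yg}$ by simplicity, so $\varphi_g$ is unitary. $\square$

We use Varopoulos' theorem in the following form [20, Theorem 3.24]: *a finitely generated group that carries an irreducible recurrent classical random walk has a finite-index subgroup isomorphic to $\mathbb Z^k$ with $k\in\{0,1,2\}$.*

**Lemma 4.4.** *If $W$ is a recurrent class, then $\Gamma_W$ has a finite-index subgroup isomorphic to $\mathbb Z^k$ with $k\le2$.*

*Proof.* Join $y$ and $ys_r$ whenever both lie in $Y$. This graph is locally finite. It is connected, since a word that does not annihilate $W_y$ traces a path inside $Y$. The group $\Gamma_W$ acts on it freely with finitely many orbits, so $\Gamma_W$ is finitely generated.

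Let $\tau_y=I_{W_y}/\dim W_y$. By (16) and Lemma 4.3, there is a single $\varepsilon\in(0,1)$ with $R_e(\tau)\ge\varepsilon\tau_y$ for all $y\in Y$ and all densities $\tau$ on $W_y$. On states supported in $W$, we can therefore write

$$\mathcal R=\varepsilon\mathcal S+(1-\varepsilon)\mathcal Q .$$

Here $\mathcal S$ resets the internal state at each site $y$ to $\tau_y$ without moving the walker, and $\mathcal Q$ is positive and trace preserving. Both maps commute with the symmetries.

Write $\tau_y\delta_y$ for the state $\tau_y$ placed at $y$, and define

$$\mu(y,z)=\sum_{j\ge0}\varepsilon(1-\varepsilon)^j\operatorname{Tr}\big[\mathcal Q^j(\tau_y\delta_y)(z)\big].$$

This is a classical $\Gamma_W$-invariant Markov kernel on $Y$. It is irreducible, since the term $j=1$ is positive for $z\neq y$ by (16). Expanding the powers of $\mathcal R$ gives, on positive states,

$$\sum_{j\ge0}\varepsilon\mathcal S\mathcal R^j=\sum_{i\ge1}\Big(\varepsilon\mathcal S\sum_{j\ge0}(1-\varepsilon)^j\mathcal Q^j\Big)^i .$$

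Applying this to $\tau_y\delta_y$ and taking the trace at $y$, we get

$$\sum_{i\ge1}\mu^i(y,y)=\varepsilon\big(1+\mathbb E_{y,\tau_y}(n_y)\big)=\infty .$$

So $\mu$ is recurrent. Its successive visits to the orbit $\Gamma_Wy$ form an irreducible recurrent random walk on $\Gamma_W$, and Varopoulos' theorem applies. $\square$

Now let $W$ be any class, and let $Z\cong\mathbb Z^k$ be a subgroup of $\Gamma_W$ with finitely many orbits on $Y$. Choose orbit representatives $y_1,\dots,y_b$ and a symmetry $u^\zeta$ over each $\zeta\in Z$. The **folded coin** is the following coin on $Z$, with internal space $\bigoplus_iW_{y_i}$. The operator $G$ acts on each summand. Whenever $y_is_r=\zeta y_j$ with $\zeta\in Z$, there is a jump with step $\zeta$ and operator $(u^\zeta)^{-1}D_r:W_{y_i}\to W_{y_j}$, extended by zero on the other summands.

**Lemma 4.5.** *The folded coin is irreducible. For initial states in $W$, the walk on $\Gamma$ is identified with the folded walk, the site $\zeta y_i$ corresponding to the $i$-th summand at $\zeta$.*

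*Proof.* Identify $W_{\zeta y_i}$ with $W_{y_i}$ through $u^\zeta$. If $y_is_r\notin Y$, then $D_r$ vanishes on $W_{y_i}$. The symmetries intertwine $G$ and the $D_r$, and they multiply up to phases, which cancel in (1). So (1), restricted to $W$, becomes the equation of the folded walk on block-diagonal densities.

If $Y$ is a single point, irreducibility is immediate from Definition 4.1. Otherwise, let an enclosure contain a vector $v$ with a component $v_i\ne0$. Some word containing a jump does not annihilate $v_i$. The corresponding folded word annihilates the other components of $v$, so it sends $v$ to a nonzero vector in a single summand. By Definition 4.1, this vector generates every summand. $\square$

This leads to our second main result.

**Theorem 4.6 (Recurrence criterion on groups).** *Consider any coin on a finitely generated group $\Gamma$, any density $\rho$ and any $x\in\Gamma$. Then $\mathbb E_{e,\rho}(n_x)=\infty$ if and only if there are a class $W$ and a subgroup $Z\le\Gamma_W$ such that*

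1. *$0\ne W_x\subset\mathfrak B_x\operatorname{supp}\rho$;*
2. *$Z\cong\mathbb Z^k$ with $k\le2$, and $Z$ has finitely many orbits on the support of $W$;*
3. *the folded coin has zero drift (an empty condition if $k=0$).*

*Proof.* Suppose that $\mathbb E_{e,\rho}(n_x)=\infty$. Proposition 4.2 and Lemmas 4.3 and 4.4 give a recurrent class $W$ and a subgroup $Z$ satisfying conditions 1 and 2. The folded walk, started from a density on $W_x$, has infinite mean occupation time at its starting site. By Lemma 4.5 and Theorem 3.4, its drift is zero.

Conversely, assume conditions 1–3, and let $\tau$ be a density on $W_x$. The folded coin is irreducible, driftless and of rank at most two. It is recurrent by Theorem 3.4, or trivially if $k=0$. A site of the folded walk corresponds to finitely many sites of $Y$, so $\mathbb E_{x,\tau}(n_y)=\infty$ for some $y\in Y$. By (16),

$$\mathbb E_{x,\tau}(n_x)\ge c_{y,x}\,\mathbb E_{x,\tau}(n_y)=\infty .$$

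Finally, condition 1 and Lemma 2.2 give $R_x(\rho)\ge\varepsilon\tau$ for some $\varepsilon>0$. Hence $\mathbb E_{e,\rho}(n_x)\ge\varepsilon\,\mathbb E_{x,\tau}(n_x)=\infty$. $\square$

If the walk itself is irreducible in the sense of [4, 15], then $\mathfrak B_gv=\mathfrak h$ for all $g$ and all $v\ne0$. The only class is then $W_y\equiv\mathfrak h$, and $\Gamma_W=\Gamma$.

**Corollary 4.7.** *An irreducible CTOQW induced by a coin on $\Gamma$ is recurrent if and only if $\Gamma$ has a finite-index subgroup $Z\cong\mathbb Z^k$, $k\le2$, whose folded coin has zero drift. Otherwise it is transient.*

For instance, every such walk on the discrete Heisenberg group or on a non-abelian free group is transient.

## 5. Examples

**Example 5.1 (Zero drift and (H1) do not imply recurrence).** On $\mathbb Z$, take $\mathfrak h=\mathbb C^3$, $H=0$ and

$$A=|2\rangle\langle1|+|3\rangle\langle2|,\qquad C=|2\rangle\langle3| .$$

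Since $A^*A+C^*C=I$, this is also a discrete-time coin. The unique stationary state is $\frac12(|2\rangle\langle2|+|3\rangle\langle3|)$, so (H1) holds and $m=\frac12-\frac12=0$.

Started at the origin with $\rho=|1\rangle\langle1|$, the walker jumps to site $1$ and then alternates forever between sites $1$ and $2$. Thus $p_{00;\rho}(t)=e^{-t}$, and the walk is $\rho$-transient, contrary to [15, Theorem 3.5(1)]. This is case 3 of Corollary 3.6. The transient subspace $\mathbb C|1\rangle$ is not an enclosure. $\Diamond$

**Example 5.2 (Accessibility matters at full rank).** On $\mathbb Z^2$, take an orthonormal basis $o,a,b,c$, put $H=0$, and let the jumps with steps $\pm e_1$ and $\pm e_2$ be

$$D_{\pm e_1}=|b\rangle\langle a|+|a\rangle\langle b|+|c\rangle\langle o|,\qquad D_{\pm e_2}=|c\rangle\langle a|+|a\rangle\langle c| .$$

The space $V_1=\operatorname{span}(a,b,c)$ is an enclosure on which the jumps generate all matrices, and $\mathbb Co$ is not an enclosure. So (H1) holds. Since $D_{e_j}=D_{-e_j}\neq0$ on $V_1$, we have $m_1=0$ and $k_1=2$.

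Start at the origin in state $o$. After the first jump, the states $a,b,c$ occur only at sites of parity (odd, odd), (even, odd) and (odd, even), respectively. So $P_1\mathfrak B_0\,o=0$, and the walk is $|o\rangle\langle o|$-transient. For every other density, Theorem 3.4 shows that $t\,p_{00;\rho}(t)$ has a positive limit. $\Diamond$

**Example 5.3 (The Hamiltonian can change the rank).** On $\mathbb Z^3$, take $\mathfrak h=\mathbb C^2$, $h\in\mathbb R$ and

$$D_{\pm e_1}=D_{\pm e_2}=I,\qquad D_{e_3}=|2\rangle\langle1|,\qquad D_{-e_3}=|1\rangle\langle2|,\qquad H=\begin{bmatrix}0&h\\h&0\end{bmatrix}.$$

For every $h$, the coin is irreducible, $\sigma=I/2$ and $m=0$. Equations (8) and (9) give $J_{e_1}=J_{e_2}=0$ and

$$J_{e_3}=\frac1{2+4h^2}\begin{bmatrix}1&-2ih\\2ih&-1\end{bmatrix},\qquad\Sigma=\operatorname{diag}\Big(2,\,2,\,\frac{2h^2}{1+2h^2}\Big).$$

We have $\Delta=\{0\}\times\{0\}\times\mathbb T$ for $h=0$, and $\Delta=\{0\}$ otherwise. So for every $\rho$,

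$$p_{00;\rho}(t)\sim\frac1{8\pi t}\quad(h=0),\qquad p_{00;\rho}(t)\sim\sqrt{\frac{1+2h^2}{8h^2}}\,(2\pi t)^{-3/2}\quad(h\ne0).$$

The walk is recurrent exactly when $h=0$, although neither the stationary state nor the drift depends on $h$. $\Diamond$

## Appendices

**Proof of Lemma 2.2.** By (2), $R_g$ is a sum of integrals of the maps $\rho\mapsto K\rho K^*$ over $(t_0,\dots,t_\ell)\in(0,\infty)^{\ell+1}$, with a positive continuous weight. Regard $K$ as a vector of the Hilbert–Schmidt space. The corresponding sum of integrals of $|K\rangle\langle K|$ is a positive matrix whose range is the span of all these $K$. The Taylor coefficients of the $K$ in $t_0,\dots,t_\ell$ are, up to positive factors, exactly the words of displacement $g$. So this range is $\mathfrak B_g$. Diagonalizing the positive matrix gives the required Kraus representation. $\square$

**Proof of Lemma 2.3.** Let $T$ be the range of $P_T$. Since $T^\perp$ is an enclosure, $\mathcal T_t(\tau)=P_Te^{t\mathbb L}(\tau)P_T$ defines a positive, trace non-increasing semigroup on $\operatorname{End}(T)$. Moreover, $P_Te^{t\mathbb L}(\rho)P_T=\mathcal T_t(P_T\rho P_T)$. It suffices to show that $\mathcal T_1$ has spectral radius less than one.

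Otherwise $\mathcal T_1$ fixes a density [11]. Averaging its orbit over $t\in[0,1]$ gives a density $\tau$ fixed by every $\mathcal T_t$. Then $\operatorname{Tr}(P_Te^{t\mathbb L}(\tau))=1$, so $e^{t\mathbb L}(\tau)=\mathcal T_t(\tau)=\tau$. The support of $\tau$ is thus an enclosure inside $T$, contradicting the maximality of $V_1,\dots,V_q$. $\square$

**Proof of Proposition 2.4.** By the Amitsur–Levitzki theorem, $N\times N$ matrices satisfy the standard multilinear identity of degree $2N$. Shirshov's height theorem then gives an integer $b$, computable from $N$ and the number of letters (see [6]), with the following property. Every word is a linear combination of rearrangements of its letters of the form $w_1^{a_1}\cdots w_b^{a_b}$, where each $w_i$ has length at most $2N$. On $\mathbb Z^d$, rearranging letters preserves the displacement.

Fix one of the finitely many tuples $(w_i)$, with displacements $s(w_i)$. The solutions $a\in\mathbb Z_{\ge0}^b$ of $\sum_ia_is(w_i)=x$ form a computable finite union of sets

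$$f+\mathbb Z_{\ge0}\,p_1+\dots+\mathbb Z_{\ge0}\,p_l,\qquad f,p_j\in\mathbb Z_{\ge0}^b .$$

Put $M_a=w_1^{a_1}\otimes\dots\otimes w_b^{a_b}$, a matrix of size $N^b$. Then $M_{f+\sum_j\nu_jp_j}=M_f\prod_jM_{p_j}^{\nu_j}$. By the Cayley–Hamilton theorem, this is a linear combination of the same expressions with all $\nu_j<N^b$. Applying the linear map $X_1\otimes\dots\otimes X_b\mapsto X_1\cdots X_b$ gives a spanning set of words of displacement $x$ and computably bounded length. $\square$

## References

1. K. B. Athreya, P. Ney, A new approach to the limit theory of recurrent Markov chains, *Trans. Amer. Math. Soc.* 245 (1978).
2. S. Attal, F. Petruccione, C. Sabot, I. Sinayskiy, Open quantum random walks, *J. Stat. Phys.* 147 (2012).
3. I. Bardet, D. Bernard, Y. Pautrat, Passage times, exit times and Dirichlet problems for open quantum walks, arXiv:1610.06772.
4. I. Bardet, H. Bringuier, Y. Pautrat, C. Pellegrini, Recurrence and transience of continuous-time open quantum walks, arXiv:1803.03436.
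5. B. Baumgartner, H. Narnhofer, Analysis of quantum semigroups with GKS–Lindblad generators II, *J. Phys. A* 41 (2008).
6. A. Ya. Belov, M. I. Kharitonov, Subexponential estimates in Shirshov's theorem on height, *Sb. Math.* 203 (2012).
7. H. Bringuier, Central limit theorem and large deviation principle for continuous time open quantum walks, arXiv:1610.01298.
8. R. Carbone, F. Girotti, A. Melchor Hernandez, On a generalized central limit theorem and large deviations for homogeneous open quantum walks, arXiv:2107.03935.
9. R. Carbone, Y. Pautrat, Homogeneous open quantum random walks on a lattice, arXiv:1408.1113.
10. S. L. Carvalho, L. F. Guidi, C. F. Lardizabal, Site recurrence of open and unitary quantum walks on the line, arXiv:1607.07218.
11. D. E. Evans, R. Høegh-Krohn, Spectral properties of positive maps on C\*-algebras, *J. London Math. Soc.* 17 (1978).
12. M. Guţă, J. Kiukas, Information geometry and local asymptotic normality for multi-parameter estimation of quantum Markov dynamics, *J. Math. Phys.* 58 (2017).
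13. T. S. Jacq, C. F. Lardizabal, Homogeneous open quantum walks on the line: criteria for site recurrence and absorption, arXiv:2010.03085.
14. A. Krámli, D. Szász, Random walks with internal degrees of freedom I. Local limit theorems, *Z. Wahrsch. Verw. Gebiete* 63 (1983).
15. N. Loebens, Site recurrence for continuous-time open quantum walks on the line, arXiv preprint, May 2023.
16. N. Loebens, Recurrence criteria for reducible homogeneous open quantum walks on the line and on the grid, arXiv:2501.01249.
17. E. Nummelin, A splitting technique for Harris recurrent Markov chains, *Z. Wahrsch. Verw. Gebiete* 43 (1978).
18. C. Pellegrini, Continuous time open quantum random walks and non-Markovian Lindblad master equations, *J. Stat. Phys.* 154 (2014).
19. K. Uchiyama, Asymptotic estimates of the Green functions and transition probabilities for Markov additive processes, *Electron. J. Probab.* 12 (2007).
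20. W. Woess, *Random Walks on Infinite Graphs and Groups*, Cambridge University Press, 2000.
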